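\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{proposition}{\sc Proposition}[section]
\newtheorem{remark}{\sc Remark}

\def\D{\mathcal D}
\def\M{\mathcal M}
\def\p{\partial}
\def\dG{d_{\Gamma(t)}}

\title[Vortex sheets do not splash]{A short proof that vortex sheets do not splash}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A fluid interface forms a \emph{splash} singularity if it touches itself while remaining locally smooth. We give a short proof of the theorem of Coutand and Shkoller that this does not happen to a vortex sheet between two incompressible, irrotational fluids in the plane. The rate at which either fluid stretches the interface is bounded from above, and a subharmonic function carries this one-sided bound into the fluid. By incompressibility, the narrowest gap between two arcs of the interface can then close at most exponentially fast. The proof uses neither singular integrals nor blow-up rates, and it treats all types of contact at once.
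\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Splash singularities}
Castro, C\'ordoba, Fefferman, Gancedo, \& G\'omez-Serrano \cite{CCFGG} discovered that the surface of a water wave can meet itself in finite time without losing local smoothness. Contact at a point is called a \emph{splash}, and contact along an arc a \emph{splat}. Fefferman, Ionescu, \& Lie \cite{FIL} and Coutand \& Shkoller \cite{CS} showed that both disappear when the vacuum above the water is replaced by a second fluid. Each of these papers is over forty pages long. Our purpose is to prove the theorem of \cite{CS}, under its original hypotheses, by a direct argument of a few pages.

\subsection{The two-phase Euler equations}
A bounded domain $\D\subset\mathbb R^2$ is divided by a closed curve $\Gamma(t)$ into two open sets $\Omega^\pm(t)$. These are filled by fluids with constant densities $\rho^\pm>0$, velocities $u^\pm$ and pressures $p^\pm$, which satisfy
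\begin{subequations}\label{euler}
\begin{alignat}{2}
\rho^\pm(u^\pm_t+u^\pm\cdot\nabla u^\pm)+\nabla p^\pm&=-\rho^\pm g\,\mathrm e_2 &\qquad&\text{in }\Omega^\pm(t),\\
\operatorname{div}u^\pm=\operatorname{curl}u^\pm&=0&&\text{in }\Omega^\pm(t),\\
p^+-p^-&=\sigma H&&\text{on }\Gamma(t),\\
u^+\cdot n=u^-\cdot n&=V&&\text{on }\Gamma(t),\\
u^\pm\cdot N&=0&&\text{on }\p\D\cap\p\Omega^\pm(t).
\end{alignat}
\end{subequations}
Here $n$ is the unit normal to $\Gamma(t)$ directed into $\Omega^-(t)$, $V$ is the normal speed of $\Gamma(t)$, and $N$ is the unit normal to $\p\D$. The constants $g$ and $\sigma\ge0$ are gravity and surface tension. We write $\tau$ for the unit tangent and $f_s$ for the arclength derivative of a function $f$ on $\Gamma(t)$. The curvature $H$ is defined by $n_s=H\tau$, so that $\tau_s=-Hn$.

\subsection{Outline of the argument}
The idea is that a thin layer of incompressible fluid can only become thinner by being stretched lengthwise. The stretching rate obeys a Riccati equation. It might therefore tend to $-\infty$, which would thicken the layer, but it cannot tend to $+\infty$.

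Sections \ref{sec_flow} and \ref{sec_main} fix the notation and state the theorem. In Section \ref{sec_evolution} we derive the Riccati equation. In Section \ref{sec_bounds} we deduce the upper bound for the stretching rate, and prove a one-sided estimate for harmonic functions which holds in an arbitrary open set, however thin. In Section \ref{sec_geometry} we observe that nearby arcs of the interface are roughly parallel, which allows us to combine these two facts. Section \ref{sec_proof} applies the resulting inequality on the segment joining a closest pair of points.

\subsection{Prior results}
\subsubsection{Existence and singularity formation}
Vortex sheets with surface tension are locally well-posed; see Ambrose \cite{Am} and Cheng, Coutand, \& Shkoller \cite{CCS}. For a single fluid, splash singularities were constructed in \cite{CCFGG}, and in three dimensions and with vorticity in \cite{CS14}. For two fluids, C\'ordoba, Enciso, \& Grubic \cite{CEG} found stationary solutions with a self-intersecting $C^{2,\alpha}$ interface.

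\subsubsection{The two earlier proofs}
Fefferman, Ionescu, \& Lie \cite{FIL} work in a periodic setting with stronger regularity hypotheses. They bound the strength of the sheet by means of a Burgers equation, and then carry out a delicate analysis of the Birkhoff--Rott integral near a closest pair of points. Bulut \cite{Bu} and Hao \cite{Ha} follow this route when one fluid is viscous or conducting. Coutand \& Shkoller \cite{CS} assume that contact occurs, compute the blow-up rates of the components of $\nabla u^-$, and reach a contradiction by studying the relative motion of the colliding particles. Single splashes, multiple splashes and splats require separate arguments there.

\subsubsection{What is borrowed}
For equal densities, the equations of Lemma \ref{lem_evolution} are those of \cite[Section 4]{CS}; for general densities, the first is a form of the Burgers equation in \cite[Section 2.2]{FIL}. The one-sided bound that they imply is of the type found by Oleinik \cite{Ol}. It appears in passing in \cite[Section 5]{CS}, where the maximum principle is used to obtain two-sided bounds of order $(T-t)^{-1}$ for $\nabla u^-$. The closest pair and its normal segment come from \cite[Section 2.3]{FIL}; see also Gancedo \& Strain \cite{GS}. The new step is Proposition \ref{prop_interior}: the one-sided bound by itself extends into the fluid, with a constant independent of the width of the gap. This replaces both the singular-integral analysis and the blow-up analysis.

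\section{The Lagrangian flows on the interface}\label{sec_flow}

As in \cite{CS}, solutions on $[0,T)$ are taken in the class of the local existence theory, where $\|u^\pm(t)\|_{H^3(\Omega^\pm(t))}$ is bounded on compact subintervals. Such solutions are classical: $u^\pm$, $\nabla u^\pm$ and $p^\pm$ are continuous in $(x,t)$ up to the boundary for $t<T$. This regularity is only used to justify computations, and is not assumed to be uniform as $t\to T$.

Let $\alpha$ denote arclength on $\Gamma=\Gamma(0)$. Let $\eta(\alpha,t)$ and $\phi(\alpha,t)$ be the trajectories of $u^-$ and $u^+$, respectively, which start from the point $\alpha$. By (\ref{euler}d), both are regular $C^1$ parameterizations of $\Gamma(t)$ for $t<T$. On $\Gamma(t)$ we set
\[
\lambda^\pm=\tau\cdot u^\pm_s,\qquad \mu^\pm=n\cdot u^\pm_s .
\]
The functions $\lambda^\pm$ are the \emph{stretching rates}, since
\begin{equation}\label{stretch}
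\p_t|\eta_\alpha|=(\lambda^-\circ\eta)\,|\eta_\alpha|,\qquad
\p_t|\phi_\alpha|=(\lambda^+\circ\phi)\,|\phi_\alpha| .
\end{equation}

For a function $f$ on the moving interface, define $D_tf$ by $(D_tf)\circ\eta=\p_t(f\circ\eta)$. As $f_s\circ\eta=|\eta_\alpha|^{-1}\p_\alpha(f\circ\eta)$, equation \eqref{stretch} gives
\begin{equation}\label{commute}
D_t(f_s)=(D_tf)_s-\lambda^-f_s .
\end{equation}
This holds along almost every trajectory whenever $f$ and $D_tf$ are Lipschitz on $\Gamma(t)$, locally uniformly in $t<T$, as they will be in both of our applications.

\section{Statement of the theorem}\label{sec_main}

We write $\dG(P,Q)$ for the length of the shorter arc of $\Gamma(t)$ between $P$ and $Q$, and $|\Gamma(t)|$ for the total length. The $W^{k,\infty}(\Gamma(t))$-norm of $f$ is the sum of the $L^\infty$ norms of $f$ and of its first $k$ arclength derivatives.

\begin{theorem}[No splash or splat singularity]\label{thm}
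Let $\D$ be a bounded domain of class $H^4$, let $T<\infty$, and let $u^\pm$ solve \eqref{euler} on $[0,T)$ with $u^\pm(t)\in H^3(\Omega^\pm(t))$. Assume that there is a constant $\M$ such that, for every $t\in[0,T)$,
\begin{enumerate}
\item $\Gamma(t)\subset\D$ is a simple closed curve of class $W^{4,\infty}$ separating $\Omega^+(t)$ from $\Omega^-(t)$;
\item $\operatorname{dist}(\Gamma(t),\p\D)>1/\M$ and
\begin{equation}\label{bounds}
\|u^+\|_{W^{2,\infty}(\Gamma(t))}+\|H\|_{W^{2,\infty}(\Gamma(t))}<\M .
\end{equation}
\end{enumerate}
Then there is a constant $c>0$ such that
\begin{equation}\label{chordarc}
|P-Q|\ge c\,\dG(P,Q)\qquad\text{for all }t\in[0,T)\text{ and }P,Q\in\Gamma(t).
\end{equation}
In particular, $\Gamma(t)$ converges as $t\to T$ to a curve $\Gamma(T)$ which does not self-intersect.
\end{theorem}

\begin{remark}
This is the main theorem of \cite{CS}, with the conclusion in the quantitative form \eqref{chordarc}. The computations of \cite{CS} are written for $\rho^+=\rho^-=\sigma=1$; we keep these parameters general.
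\end{remark}

From now on the hypotheses of Theorem \ref{thm} are in force. The letter $C$ and the word \emph{bounded} refer to constants that depend on $\M$, $T$, $\D$, $\rho^\pm$, $\sigma$, $g$ and the initial data, but not on $t<T$.

\section{Evolution equations for the sheet strength and its derivative}\label{sec_evolution}

With $\theta=\rho^+/\rho^-$, we define on $\Gamma(t)$
\[
\gamma=(u^--\theta u^+)\cdot\tau,\qquad w=\theta u^++(1-\theta)Vn,
\]
and
\[
a=\tau\cdot w_s,\qquad
b=\frac{\sigma H}{\rho^-}+\frac{1-\theta}{2}\Big((1-\theta)V^2+\theta|u^+|^2-2gx_2\Big).
\]
For equal densities, $\gamma$ is the usual strength of the sheet, $w=u^+$, and $b=\sigma H/\rho^-$. In general, $w$ and $b$ involve only the interface and $u^+$, because $V=u^+\cdot n$. Hence \eqref{bounds} gives
\begin{equation}\label{coeff}
\|w\|_{W^{2,\infty}(\Gamma(t))}+\|a\|_{W^{1,\infty}(\Gamma(t))}+\|b\|_{W^{2,\infty}(\Gamma(t))}\le C .
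\end{equation}
By (\ref{euler}d) we have $u^-=w+\gamma\tau$, and therefore
\begin{equation}\label{lambdamu}
\lambda^-=\gamma_s+a,\qquad \mu^-=n\cdot w_s-H\gamma .
\end{equation}

\begin{lemma}\label{lem_evolution}
For $t<T$,
\begin{align}
D_t\gamma&=b_s-a\gamma,\label{linear}\\
D_t(\gamma_s)&=-(\gamma_s+a)^2+a^2-a_s\gamma+b_{ss}.\label{riccati}
\end{align}
\end{lemma}

\begin{proof}
Locally near the interface, $u^\pm=\nabla\varphi^\pm$, with potentials normalized to satisfy Bernoulli's law
\[
\varphi^\pm_t+\tfrac12|u^\pm|^2+p^\pm/\rho^\pm+gx_2=0 .
\]
Let $\Phi=\varphi^--\theta\varphi^+$ on $\Gamma(t)$, so that $\Phi_s=\gamma$. Since $D_t\varphi^\pm=\varphi^\pm_t+u^-\cdot u^\pm$, we find that
\begin{align*}
D_t\Phi&=\tfrac12|u^-|^2-\theta\,u^-\cdot u^++\tfrac\theta2|u^+|^2+\frac{p^+-p^-}{\rho^-}-(1-\theta)gx_2\\
&=\tfrac12|u^--\theta u^+|^2+\tfrac{\theta(1-\theta)}2|u^+|^2+\frac{\sigma H}{\rho^-}-(1-\theta)gx_2
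=\tfrac12\gamma^2+b,
\end{align*}
where the last equality uses $|u^--\theta u^+|^2=\gamma^2+(1-\theta)^2V^2$. By \eqref{commute} with $f=\Phi$ and \eqref{lambdamu},
\[
D_t\gamma=\gamma\gamma_s+b_s-(\gamma_s+a)\gamma,
\]
which is \eqref{linear}. By \eqref{commute} with $f=\gamma$,
\[
D_t(\gamma_s)=b_{ss}-a_s\gamma-a\gamma_s-(\gamma_s+a)\gamma_s,
\]
and completing the square gives \eqref{riccati}.
\end{proof}

\section{One-sided bounds for $\nabla u^\pm$}\label{sec_bounds}

\begin{proposition}\label{prop_boundary}
There is a constant $C_0>0$ such that, for all $t<T$,
\begin{equation}\label{onesided}
\lambda^\pm\le C_0\quad\text{and}\quad|\mu^\pm|\le C_0\qquad\text{on }\Gamma(t),
\end{equation}
and $\|u^\pm(t)\|_{L^2(\Omega^\pm(t))}\le C_0$.
\end{proposition}

\begin{proof}
For $u^+$, the inequalities \eqref{onesided} follow from \eqref{bounds}. To treat $u^-$, note that $\gamma$ and $\gamma_s$ are bounded at $t=0$, since $H^3\subset C^1$. By \eqref{coeff}, \eqref{linear} and Gronwall's inequality, $|\gamma|\le C$. Discarding the negative square in \eqref{riccati} then gives $D_t(\gamma_s)\le C$, so that $\gamma_s\le C$. Now \eqref{onesided} follows from \eqref{lambdamu}.

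The $L^2$ bound is the conservation of energy. Indeed, by \eqref{euler},
\[
\frac{d}{dt}\sum_\pm\rho^\pm\int_{\Omega^\pm(t)}\big(\tfrac12|u^\pm|^2+gx_2\big)\,dx
=-\sigma\int_{\Gamma(t)}HV\,ds=-\sigma\frac d{dt}|\Gamma(t)|,
\]
and $x_2$ is bounded on $\D$.
\end{proof}

The next lemma will carry \eqref{onesided} into the fluid. Nothing is assumed about the shape of the set $U$, and no bound is required on the part of $\p U$ that lies in $\p B$.

\begin{lemma}\label{lem_harmonic}
Let $U$ be an open subset of the disc $B=B(0,r)$, let $h\in L^2(U)$ be harmonic, and let $k\ge0$. Suppose that $\p_1h$ extends continuously to $\overline U\cap B$ and that $\p_1h<k$ on $\p U\cap B$. Then
\[
\p_1h\le k+70\,r^{-2}\|h\|_{L^2(U)}\qquad\text{in }U\cap B(0,r/2).
\]
\end{lemma}

\begin{proof}
Let $W=\max(\p_1h-k,0)$ in $U$, and $W=0$ in $B\setminus U$. Then $W$ vanishes near each point of $B\setminus U$, and in $U$ it is the maximum of two harmonic functions. Hence $W$ is locally Lipschitz and subharmonic in all of $B$.

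Choose $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$, $\chi=1$ on $B(0,3r/4)$ and $|\nabla\chi|\le5/r$, and write $\|\cdot\|$ for the norm of $L^2(U)$. Testing $\Delta W\ge0$ against $\chi^4W$ gives Caccioppoli's inequality:
\[
\|\chi^2\nabla W\|^2\le-4\int\chi^3W\,\nabla\chi\cdot\nabla W\le\frac{20}r\,\|\chi W\|\,\|\chi^2\nabla W\| .
\]
It follows that $\|\nabla(\chi^2W)\|\le\frac{30}r\|\chi W\|$. Since $W^2\le W\p_1h$ in $U$, and $\chi^2W$ has compact support in $U$,
\[
\|\chi W\|^2\le\int_U\chi^2W\,\p_1h=-\int_Uh\,\p_1(\chi^2W)\le\frac{30}r\,\|h\|\,\|\chi W\| .
\]
Thus $\|\chi W\|\le\frac{30}r\|h\|$. For $x\in B(0,r/2)$, the mean value inequality on $B(x,r/4)$ now yields
\[
W(x)\le\frac4{\sqrt\pi\,r}\,\|\chi W\|\le70\,r^{-2}\|h\| .\qedhere
\]
\end{proof}

\section{The interface and the flow in a small disc}\label{sec_geometry}

We fix the two lengths
\[
\ell=\frac1{10\M},\qquad r=\frac\ell8 .
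\]
By \emph{coordinates adapted to} $P\in\Gamma(t)$ we mean orthonormal coordinates in which $P=0$ and $\tau(P)=(1,0)$. Since $r<1/\M$, the disc $B(P,r)$ is contained in $\D$. It may meet any number of arcs of $\Gamma(t)$, but we now show that none of them is steep.

\begin{lemma}\label{lem_geometry}
Let $t<T$ and $P,Q\in\Gamma(t)$.
\begin{enumerate}
\item[(a)] If $\dG(P,Q)\le\ell$, then $|P-Q|\ge\frac12\dG(P,Q)$.
\item[(b)] If $|P-Q|<r$, then $|\tau_2(Q)|\le1/\sqrt2$ in coordinates adapted to $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use coordinates adapted to $P$. As $|H|\le\M$, the tangent turns by an angle of at most $1/10$ along any arc of length $\ell$. Hence $\tau_1>1/2$ and $|\tau_2|\le1/10$ within arclength $\ell$ of $P$. This proves (a). It also shows that $\Gamma(t)$ contains a graph
\[
x_2=\zeta(x_1),\quad|x_1|\le\ell/2,\qquad\text{with }\zeta(0)=0\text{ and }|\zeta'|\le\tan\tfrac1{10}<\tfrac19 .
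\]

Suppose that $|Q|<r$ and $|\tau_2(Q)|>1/\sqrt2$, and consider the arc extending a length $\ell/3$ to each side of $Q$. On this arc,
\[
|x_1|\le\frac\ell8+\frac\ell3<\frac\ell2,\qquad|\tau_2|>\frac1{\sqrt2}-\frac1{30}>\frac23 .
\]
The function $G=x_2-\zeta(x_1)$ therefore satisfies $|G_s|>\frac23-\frac19>\frac12$ along the arc, while $|G(Q)|\le\frac{10}9r<\frac\ell6$. So $G$ vanishes somewhere on the arc, and the arc meets the graph. At the common point one of them has $|\tau_2|>2/3$ and the other $|\tau_2|\le1/10$. This is impossible because $\Gamma(t)$ is simple.
\end{proof}

\begin{proposition}[Bound on the rate of compression]\label{prop_interior}
There is a constant $K>0$ such that, for all $t<T$ and $P\in\Gamma(t)$, in coordinates adapted to $P$,
\[
\p_2u_2^\pm\ge-K\qquad\text{in }\Omega^\pm(t)\cap B(P,r/2).
\]
\end{proposition}

\begin{proof}
Fix one of the two fluids and drop the superscript. By (\ref{euler}b), the matrix $\nabla u$ is symmetric and trace-free. On $\Gamma(t)$, in the basis $(\tau,n)$, it is therefore equal to $\left(\begin{smallmatrix}\lambda&\mu\\ \mu&-\lambda\end{smallmatrix}\right)$. Since $(1,0)=\tau_1\tau+n_1n$ and $\tau_1^2-n_1^2=1-2\tau_2^2$,
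\[
\p_1u_1=(1-2\tau_2^2)\,\lambda+2\tau_1n_1\,\mu\qquad\text{on }\Gamma(t).
\]
In $B(P,r)$, the coefficient of $\lambda$ lies in $[0,1]$ by Lemma \ref{lem_geometry}(b), and $|2\tau_1n_1|\le1$. The one-sided bound \eqref{onesided} thus gives
\[
\p_1u_1\le2C_0\qquad\text{on }\Gamma(t)\cap B(P,r).
\]
We apply Lemma \ref{lem_harmonic} with $U=\Omega(t)\cap B(P,r)$, $h=u_1$ and $k=3C_0$, and obtain
\[
-\p_2u_2=\p_1u_1\le3C_0+70\,r^{-2}C_0=:K\qquad\text{in }\Omega(t)\cap B(P,r/2).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec_proof}

Fix $T'<T$, and consider the function
\[
F(\alpha,\beta,t)=e^{(K+1)t}\,|\eta(\beta,t)-\eta(\alpha,t)|
\]
on the compact set
\[
\Sigma=\big\{(\alpha,\beta,t):\ 0\le t\le T',\ \ \dG\big(\eta(\alpha,t),\eta(\beta,t)\big)\ge\ell\big\}.
\]
Let $m$ be the smaller of $r/2$ and the minimum of $F$ on $\Sigma\cap\{t=0\}$. It is positive, since $\Gamma$ is simple, and it does not depend on $T'$. We claim that
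\begin{equation}\label{claim}
F\ge m\quad\text{on }\Sigma .
\end{equation}
Suppose not. Let $(\alpha,\beta,t)$ minimize $F$ on $\Sigma$, and set $P=\eta(\alpha,t)$ and $Q=\eta(\beta,t)$. Then $t>0$ and $0<|P-Q|<r/2$.

\medskip\noindent
{\it Step 1. The segment from $P$ to $Q$ is normal to $\Gamma(t)$ and lies in one fluid.}
Lemma \ref{lem_geometry}(a) excludes $\dG(P,Q)=\ell$, so $\dG(P,Q)>\ell$. All nearby triples whose time is at most $t$ therefore belong to $\Sigma$, and at the minimum
\begin{equation}\label{critical}
F_\alpha=F_\beta=0,\qquad F_t\le0 .
\end{equation}
The two equalities say that $e=(Q-P)/|Q-P|$ is normal to $\Gamma(t)$ at both $P$ and $Q$.

Suppose that a point $R\in\Gamma(t)$ lies on the open segment $(P,Q)$. It is closer to each of $P$ and $Q$ than they are to one another, so minimality forces $\dG(P,R)<\ell$ and $\dG(R,Q)<\ell$. By Lemma \ref{lem_geometry}(a),
\[
\dG(P,Q)\le2|P-R|+2|R-Q|=2|P-Q|<\ell,
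\]
which is false. Hence the open segment is contained in one of the sets $\Omega^\pm(t)\cap B(P,r/2)$. Let $u$ denote the velocity of the corresponding fluid.

\medskip\noindent
{\it Step 2. The segment cannot shorten quickly.}
As $e$ is normal to the interface at $P$ and $Q$, condition (\ref{euler}d) gives $e\cdot u^-=e\cdot u$ at both points. In coordinates adapted to $P$ we have $e=(0,\pm1)$, so Proposition \ref{prop_interior} yields
\begin{align*}
\p_t|\eta(\beta,t)-\eta(\alpha,t)|&=e\cdot\big(u(Q)-u(P)\big)\\
&=\int_0^{|P-Q|}\p_2u_2(P+ye)\,dy\ \ge\ -K|P-Q| .
\end{align*}
Therefore $F_t\ge F>0$. This contradicts \eqref{critical} and proves \eqref{claim}.

\medskip\noindent
{\it Step 3. Conclusion.}
Since $T'<T$ was arbitrary, we have shown that for all $t<T$ and $P,Q\in\Gamma(t)$,
\[
|P-Q|\ge m\,e^{-(K+1)T}\qquad\text{whenever }\dG(P,Q)\ge\ell .
\]
By \eqref{stretch} and \eqref{bounds}, $e^{-\M T}\le|\phi_\alpha|\le e^{\M T}$. In particular, $\dG(P,Q)\le|\Gamma(t)|\le e^{\M T}|\Gamma|$. Together with Lemma \ref{lem_geometry}(a), this proves \eqref{chordarc} with
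\[
c=\min\Big(\frac12,\ \frac{m\,e^{-(K+1+\M)T}}{|\Gamma|}\Big).
\]
Finally, $|\phi_t|\le\M$, so $\phi(\cdot,t)$ converges uniformly as $t\to T$ to a parameterization $\phi(\cdot,T)$ of the limit curve $\Gamma(T)$. Passing to the limit in \eqref{chordarc}, and using the lower bound on $|\phi_\alpha|$, we obtain
\[
|\phi(\alpha,T)-\phi(\beta,T)|\ge c\,e^{-\M T}d_\Gamma(\alpha,\beta).
\]
Thus $\phi(\cdot,T)$ is injective, and $\Gamma(T)$ has no self-intersection of any kind. \qed

\begin{remark}
In \cite{CS}, contact is described by the collision of two particles of the flow $\eta$. Once \eqref{chordarc} is known, standard elliptic theory excludes such collisions as well. Each point of $\Gamma(t)$ is then the center of a disc of fixed radius in which $\Gamma(t)$ is a single graph, bounded in $W^{4,\infty}$. On the side of this graph occupied by $\Omega^-(t)$, the stream function of $u^-$ is harmonic and has gradient bounded in $L^2$. Its tangential derivative on the graph is $\pm u^+\cdot n$, which is bounded in $W^{2,\infty}$. The local boundary estimates for the Dirichlet problem \cite[Chapters 6 and 8]{GT} therefore bound $\nabla u^-$ on $\Gamma(t)$. By \eqref{stretch}, $|\eta_\alpha|$ is bounded below, and the argument of Step 3 shows that $\eta(\cdot,T)$ is injective.
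\end{remark}

\end{document}
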